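# Reconstruction of sections of cubes and simple polytopes in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which skeleton is needed to reconstruct a section of a cube or of a simple polytope. For $c,k\ge1$, the $d$-dimensional sections of cubes of codimension $c$ are determined within their class by their $k$-skeleta if and only if $k\ge\min\{c,d-2\}$. In particular, graph reconstruction fails in codimensions two and three, which answers a question of Brandenburg, Curtis, Giardino, Meroni and Padrol. For sections of simple polytopes the threshold is $\min\{c+1,d-2\}$. The latter result rests on an extension of the Blind–Mani theorem: a $d$-polytope with at most $d+c$ facets at each vertex is determined by its $(c+1)$-skeleton among all $d$-polytopes.

## 1 Introduction

Every $d$-polytope is determined by its $(d-2)$-skeleton [6, Thm. 12.3.1], and examples of Perles show that the $(d-3)$-skeleton is not enough. At the other extreme, Blind and Mani [3] proved that the graph suffices for simple polytopes, and Kalai [10] found a short proof.

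Several results extend the simple case. Joswig [8] reconstructs any polytope from its graph and its labeled vertex figures. Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost [5] show that the graph suffices if there are at most two non-simple vertices, and that the $2$-skeleton suffices if each facet contains at most $d-2$ of them. They also show that with $d-1$ non-simple vertices even the $(d-3)$-skeleton can fail. So the number of non-simple vertices gives no guarantee strictly between the $2$-skeleton and the $(d-2)$-skeleton. See [2, 12] for further results.

Sections of simple polytopes offer another scale, namely their codimension. Codimension zero gives the simple polytopes, and every polytope appears in some codimension. Already in codimension one, all vertices may be non-simple. Following [4], we distinguish two notions for a polytope $P$ in a family $\mathcal P$.

1. $P$ is *class reconstructible from its $k$-skeleton* within $\mathcal P$ if every $P'\in\mathcal P$ whose $k$-skeleton is isomorphic to that of $P$ is combinatorially equivalent to $P$.
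2. $P$ is *labeled class reconstructible from its $k$-skeleton* within $\mathcal P$ if, moreover, every such isomorphism of skeleta extends to the face lattices.

A family has one of these properties if all its members do. The dimension is not part of the input unless $\mathcal P$ fixes it.

Brandenburg, Curtis, Giardino, Meroni and Padrol [4] proved that hyperplane sections of cubes are class reconstructible from their graphs. They showed that this fails in codimension at least four, and for hyperplane sections of general simple polytopes. They asked what happens in codimensions two and three. Our main result shows that their theorem is the case $c=1$ of a statement valid in every codimension.

**Theorem 1.1.** *For every $c\ge2$, the family of all sections of cubes of codimension $c$ is class reconstructible from the $c$-skeleton.*

Our second result applies to arbitrary polytopes. It counts the facets through each vertex, and it needs no assumption on the competing polytope other than its dimension.

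**Theorem 1.2.** *Let $k\ge2$ and let $P$ be a $d$-polytope with $d\ge3$. Call a vertex exceptional if it lies in more than $d+k-1$ facets. If each facet of $P$ contains at most $d-2$ exceptional vertices, then $P$ is labeled class reconstructible from its $k$-skeleton within the family of all $d$-polytopes.*

In particular, a $d$-polytope with at most $d+c$ facets at each vertex is determined by its $(c+1)$-skeleton, the case $c=0$ being the Blind–Mani theorem. The case $k=2$ of Theorem 1.2 strengthens the $2$-skeleton reconstruction of [5].

Both skeleton dimensions are optimal, and we obtain a complete classification.

**Theorem 1.3.** *Let $c,k\ge1$ and $d\ge3$.*

1. *The $d$-dimensional sections of cubes of codimension $c$ are class reconstructible from the $k$-skeleton if and only if $k\ge\min\{c,d-2\}$.*
2. *The $d$-dimensional sections of simple polytopes of codimension $c$ are class reconstructible from the $k$-skeleton if and only if $k\ge\min\{c+1,d-2\}$.*
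3. *For $c\ge2$, the family of all sections of products of simplices of codimension $c$ is class reconstructible from the $k$-skeleton if and only if $k\ge c+1$.*

Part (1) with $k=1$ answers the question of [4] in the negative, for both codimensions and every $d\ge4$. Its positive case $c=k=1$ is the main theorem of [4], and this is the only place where we use a result of that paper. Part (3) shows that the saving of one dimension for cubes does not extend even to products of simplices.

**Paper overview.** Section 2 recalls skeleta, Gale vectors and sections. Section 3 proves Theorem 1.2.

The proof of Theorem 1.1 has three steps. In Section 4 we recover the dimension from the $c$-skeleton. In Section 5 we study how two polytopes with the same $c$-skeleton can have different $(c+1)$-faces. Such a difference forces very special vertex figures. In Section 6 we show that, for cubes, it comes from interchanging a true segment factor with a segment factor present only in the skeleton. This interchange can be undone. Factors of the second kind were first observed, for graphs, in [4].

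Section 7 gives the examples that complete Theorem 1.3 and lists some open questions.

## 2 Preliminaries

### 2.1 Polytopes and skeleta

We identify a face with its set of vertices and write $X\vee Y$ for the smallest face containing $X$ and $Y$. Let $Y$ be a nonempty proper face of a $d$-polytope $P$. The *quotient* $P/Y$ is the polytope of dimension $d-\dim Y-1$ whose faces correspond to the faces of $P$ containing $Y$. Its vertices are the faces that *cover* $Y$, that is, contain $Y$ and have dimension $\dim Y+1$.

An *apex* of a polytope is a vertex $a$ missed by exactly one facet. The polytope is then a pyramid, and $F\cup\{a\}$ is a face of dimension $\dim F+1$ for every face $F$ not containing $a$.

We use the following standard facts [6, 13].

- The graph of an $m$-polytope is $m$-connected (Balinski [1]).
- Any two complete flags are joined by a sequence of flags in which one face changes at a time. Hence, for $m\ge3$, any two ridges of an $m$-polytope are joined by a sequence of ridges in which consecutive ones share an $(m-3)$-face.
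- An $m$-polytope in which any $j$ vertices form a proper face, for some $j$ with $m/2<j\le m$, is a simplex.
- Every $3$-polytope has a triangular facet or a vertex of degree three.

Two polytopes $P,P'$ *share their $k$-skeleton* if their vertex sets are identified so that they have the same $j$-faces for all $j\le k$. We write $\vee'$ for the operation $\vee$ in $P'$.

**Lemma 2.1.** *Suppose that $P$ and $P'$ share their $k$-skeleton.*

1. *If $\dim(X\vee Y)\le k$, then $X\vee Y=X\vee'Y$.*
2. *If $Y$ is a nonempty proper face of dimension $j<k$, then $P/Y$ and $P'/Y$ share their $(k-j-1)$-skeleton.*

*Proof.* The face $X\vee Y$ is a face of $P'$, so it contains $X\vee'Y$. Then $X\vee'Y$ has dimension at most $k$, so it is a face of $P$ and contains $X\vee Y$. Part (2) is immediate. ∎

**Lemma 2.2.** *Let $F,F'$ be polytopes of the same positive dimension. If every proper face of $F$ is a proper face of $F'$, then they have the same faces.*

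*Proof.* Every complete flag of $F$ is a complete flag of $F'$. In either polytope, a flag can be changed in exactly one way in each dimension. So the flags of $F$ are closed under such changes in $F'$, and by connectivity they are all the flags of $F'$. ∎

Let $\Psi$ be an induced cycle in the graph of a polytope $V$. Its corner at a vertex $x$ is *filled* in $V$ if $x$ and its two neighbors on $\Psi$ lie in a $2$-face of $V$. A corner at a simple vertex is always filled.

**Lemma 2.3.** *A $3$-cycle with a filled corner is a $2$-face. So is an induced $4$-cycle with two opposite filled corners.*

*Proof.* A $2$-face that contains a cycle equals that cycle, which gives the first claim. For an induced cycle $x_1x_2x_3x_4$, the $2$-faces filling the corners at $x_1$ and $x_3$ both equal $x_2\vee x_4$. So this face contains the whole cycle. ∎

We also need the Sabidussi–Vizing theorem, in the following form.

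**Theorem 2.4** ([7, Ch. 6]). *A finite connected graph is a Cartesian product of prime graphs. Any two such factorizations agree up to the order and isomorphisms of the factors, and they induce the same partition of the edges according to the factors.*

### 2.2 Facet excess and Gale vectors

Let $V$ be an $m$-polytope with set of facets $\mathcal F$. Its *facet excess* is
$$e(V)=|\mathcal F|-m-1.$$
This vanishes exactly for simplices. The slack functions of the facets identify the cone over $V$ with
$$\Big\{x\in\mathbb R^{\mathcal F}_{\ge0}\ :\ \sum_{f\in\mathcal F}x_f\,a_f=0\Big\},$$
where the *Gale vectors* $a_f$ span $\mathbb R^{e(V)}$.

The *support* $s(X)$ of a face $X$ is the set of facets not containing $X$. Its *rank* is the rank of the corresponding Gale vectors. The supports of the vertices are the *positive circuits*, that is, the minimal dependent sets whose dependence has positive coefficients. The supports of the faces are the unions of positive circuits. Faces are ordered as their supports are, and $s(X\vee Y)=s(X)\cup s(Y)$. Counting dimensions gives
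$$\dim X+1=|s(X)|-\operatorname{rk}s(X),\qquad e(V/X)=e(V)-\operatorname{rk}s(X).\tag{1}$$
For a vertex $x$ this becomes
$$e(V/x)=e(V)+1-|s(x)|.\tag{2}$$
Thus $e(V/x)\le e(V)$. Equality holds exactly when $x$ is an apex, that is, when $s(x)$ consists of one zero vector.

For a nonempty proper face $Y$ of a $d$-polytope $P$ we put $e_P(Y)=e(P/Y)$. A vertex $v$ lies in exactly $d+e_P(v)$ facets. Moreover, $e_P(Y)=0$ if and only if exactly $d-\dim Y$ faces cover $Y$.

**Lemma 2.5.** *Suppose that $|s(x)|\le2$ for every vertex $x$ of $V$. Then $V$ is combinatorially the join of a possibly empty simplex and $e(V)$ polytopes of the form $\Delta_a\times\Delta_b$ with $a,b\ge1$.*

*Proof.* Every facet misses some vertex. So every line spanned by a nonzero Gale vector carries Gale vectors on both sides of the origin. A minimal dependent set of these lines would therefore give a positive circuit with at least three elements. Hence the lines are independent, and there are $e(V)$ of them.

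The cone now splits as a direct sum. Each zero vector contributes a ray. A line with $a+1$ and $b+1$ vectors on its two sides contributes the cone over $\Delta_a\times\Delta_b$. Here $a,b\ge1$, since otherwise one of the facet inequalities would follow from the others. ∎

By (2), the hypothesis always holds if $e(V)\le1$. This recovers the classical description of $m$-polytopes with $m+2$ facets [6, Sec. 6.1].

### 2.3 Sections

A *section of codimension $c$* of a polytope $R$ is a polytope $P=R\cap L$ of dimension $\dim R-c$, where $L$ is an affine subspace. After replacing $R$ by its smallest face containing $P$, we may assume that $L$ meets the interior of $R$. This does not increase the codimension. Conversely, passing to $R\times[0,1]$ and $L\times\{1/2\}$ raises the codimension by one. So for cubes, products of simplices and simple polytopes, "codimension $c$" and "codimension at most $c$" describe the same family.

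Let $\mathcal P_c$ be the family of polytopes $P$, of any dimension, with $e_P(v)\le c$ for every vertex $v$.

**Lemma 2.6.** *Let $P=R\cap L$ be a section of codimension at most $c$ of a simple polytope $R$, where $L$ meets the interior of $R$. Then $P\in\mathcal P_c$. If $e_P(v)=c$, then $v$ is a vertex of $R$, and the facets of $R$ at $v$ correspond bijectively to the facets of $P$ at $v$.*

*Proof.* Each facet of $P$ at $v$ is cut out by a facet of $R$ containing $v$. There are at most $\dim R\le\dim P+c$ of these, and there are $\dim R$ of them only if $v$ is a vertex of $R$. ∎

For each cube section we fix a presentation $P=\{x\in[0,1]^n: Ax=b\}$ that meets the open cube and has $\operatorname{rk}A\le c$. A zero column of $A$ gives a decomposition $P=P_0\times[0,1]$. The edges in this direction form a perfect matching. We call this matching and its edges *free*.

Suppose that $e_P(v)=c$. By Lemma 2.6, $v\in\{0,1\}^n$ and the Gale vectors of $P/v$ are the columns of $A$, up to sign. Hence
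$$\text{if }e_P(v)=c,\text{ then an edge at }v\text{ is free if and only if it is an apex of }P/v.\tag{3}$$

## 3 Polytopes with few facets at each vertex

We first pass from vertex figures to facets. The idea of moving a facet along edges comes from Joswig [8] and Kaibel [9]. The use of Balinski's theorem to avoid $d-2$ vertices comes from [5].

**Lemma 3.1.** *Let $P,P'$ be $d$-polytopes, $d\ge3$, that share their graph. Let $N$ be a set of vertices with at most $d-2$ elements in each facet of $P$. Suppose that for every vertex $v\notin N$:*

1. *$P$ and $P'$ have the same $2$-faces containing $v$;*
2. *$P/v$ and $P'/v$ have the same faces, as sets of edges at $v$.*

*Then $P$ and $P'$ have the same faces.*

*Proof.* Let $F$ be a facet of $P$. By Balinski's theorem, $F\setminus N$ is nonempty and induces a connected graph. Choose $v\in F\setminus N$, and let $F'$ be the facet of $P'$ with the same edges at $v$ as $F$.

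Let $w\in F\setminus N$ be adjacent to $v$. A $2$-face through $vw$ lies in a given facet exactly when its two edges at $v$ do. So $F$ and $F'$ contain the same $2$-faces through $vw$. Let $F''$ be the facet of $P$ with the same edges at $w$ as $F'$. By the same argument at $w$, it contains the same $2$-faces through $vw$ as $F'$. A facet through $vw$ is determined by these $2$-faces, so $F''=F$. By connectivity, $F$ and $F'$ have the same edges at every vertex of $F\setminus N$.

A vertex of $F\cap N$ has at least $d-1$ neighbors in $F$, so it has one outside $N$. Thus $F\subseteq F'$. If $F'$ had a further vertex, then $F\cap N$ would separate it from $F\setminus N$ in the graph of $F'$. This contradicts Balinski's theorem, so $F=F'$.

Every facet of $P$ is therefore a facet of $P'$. Taking intersections and applying Lemma 2.2 finishes the proof. ∎

We prove Theorem 1.2 together with the following statement.

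**Proposition 3.2.** *Let $k\ge1$. An $m$-polytope $V$ with at most $m+k+1$ facets is labeled class reconstructible from its $k$-skeleton within the family of all $m$-polytopes.*

*Proof of Theorem 1.2 and Proposition 3.2.* The proposition is clear if $m\le2$ or if $V$ is a simplex, so we exclude these cases. Then $V$ has at most $m-2$ apexes. We argue by induction on $k$.

Let $k=1$, and let $V'$ be an $m$-polytope sharing the graph of $V$. By Lemma 2.5, $V$ is an iterated pyramid over some $\Delta_a\times\Delta_b$. Let $N$ be its set of apexes. A vertex $v\notin N$ has degree $m$, so it is simple in both polytopes. This gives condition (2) of Lemma 3.1.

Each $2$-face of $V$ through $v$ is a triangle or a quadrilateral disjoint from $N$. By Lemma 2.3, it is a $2$-face of $V'$. Any two edges at $v$ lie in exactly one $2$-face of each polytope, so condition (1) holds too. This proves the proposition for $k=1$.

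Now let $k\ge2$, and assume the proposition for $k-1$. Let $P$ be as in Theorem 1.2, and let $P'$ be a $d$-polytope sharing its $k$-skeleton. If $v$ is not exceptional, then $e(P/v)\le k-1$. Since $P/v$ and $P'/v$ share their $(k-1)$-skeleton, they have the same faces. Lemma 3.1, with $N$ the set of exceptional vertices, gives Theorem 1.2 for $k$.

Finally, suppose that $e(V)\le k$. By (2), only apexes of $V$ can be exceptional. So Theorem 1.2 for $k$ gives the proposition for $k$. ∎

Proposition 3.2 is sharp. The pyramid over the bipyramid over $\Delta_{m-2}$ has facet excess $m-2$, and it shares its $(m-3)$-skeleton with the bipyramid over $\Delta_{m-1}$; see [5].

## 4 Determining the dimension

**Proposition 4.1.** *Let $c\ge2$. If $P,P'\in\mathcal P_c$ share their $c$-skeleton, then $\dim P=\dim P'$.*

*Proof.* Suppose that $d=\dim P$ is smaller than $d'=\dim P'$. Then $d>c$, since otherwise $P$ would be a proper face of $P'$ containing all its vertices.

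A nonempty face $Y$ with $\dim Y\le c-1$ is covered by at least $d'-\dim Y$ faces, so $e_P(Y)>0$. A face of positive excess is covered by a face of smaller excess, because a polytope other than a simplex has a vertex that is not an apex. By descending induction on $\dim Y$,
$$e_P(Y)\ge c-\dim Y\qquad\text{for }0\le\dim Y\le c-1.\tag{4}$$

We construct faces $Z_0\subset\dots\subset Z_{c-2}$ with $\dim Z_i=i$, $e_P(Z_i)=c-i$ and $e_{P'}(Z_i)\le c-i$. Let $Z_0$ be any vertex. Given $Z_i$, relations (2) and (4) show that Lemma 2.5 applies to $P/Z_i$. In particular, its graph is not complete. If $i<c-2$, let $Z_{i+1}$ be a vertex of this graph that has a non-neighbor. It is an apex of neither $P/Z_i$ nor $P'/Z_i$, so both excesses drop, as required.

Put $V=P/Z_{c-2}$ and $V'=P'/Z_{c-2}$. These polytopes share their graph, $e(V')\le2$, and $V$ is the join of a simplex and two products of simplices. We show that $\dim V=\dim V'$, which is a contradiction.

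First, $V'$ has no simple vertex. Suppose that $x$ is one. One of the two products does not contain $x$, so the neighborhood of $x$ contains an induced cycle $y_1y_2y_3y_4$. Since $x$ is simple, the vertices $y_1,x,y_3$ lie in a $2$-face of $V'$, and this face must be $y_1\vee'y_3$. Likewise $x\in y_2\vee'y_4$.

Each edge $y_iy_{i+1}$ lies in a facet of $V'$ that misses $x$. Any two of these four edges together contain $\{y_1,y_3\}$ or $\{y_2,y_4\}$, so the four facets are distinct. But by (2), at most three facets miss $x$. This proves the claim.

By (2), it follows that $e(V')=2$ and that Lemma 2.5 applies to $V'$. So $V'$ is also the join of a simplex and two products.

The dimension of such a join can be read from its graph. If it has $n$ vertices, its dimension is $n-1-\sum ab$, where the sum runs over the factors $\Delta_a\times\Delta_b$. In the complement of the graph, a factor with $ab>1$ gives one component, which is regular of degree $ab$. A factor with $ab=1$ gives two isolated edges, and the simplex gives isolated vertices. Hence the graph determines $\sum ab$, and $\dim V=\dim V'$. ∎

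## 5 Recognizing $(c+1)$-dimensional faces from the $c$-skeleton

Throughout this section, $c\ge2$ and $P,P'\in\mathcal P_c$ share their $c$-skeleton. By Proposition 4.1 they have the same dimension $d$.

A *hole of $P$* is a $(c+1)$-face of $P'$ that is not a $(c+1)$-face of $P$. All its proper faces are faces of $P$. Holes of $P'$ are defined symmetrically. If neither polytope has a hole, then they have the same faces by Theorem 1.2. We therefore study what a hole can look like.

### 5.1 Polygons

We begin with the situation that arises in the quotient by a $(c-2)$-face. For short induced cycles in simple polytopes, compare [11].

**Lemma 5.1.** *Let $V,V'$ be polytopes of the same dimension that share their graph and have facet excess at most $2$. Let $\Psi$ be a $2$-face of $V'$ that is not a $2$-face of $V$. Then no corner of $\Psi$ is filled in $V$.*

*Proof.* The two polytopes have the same simple vertices. In either of them, a vertex of a $p$-gonal face is missed by at least $p-2$ facets, one for each edge of the polygon not containing it. By (2), every vertex is missed by at most three facets, and a non-simple vertex by at most two. So $p\le5$, and all vertices of a pentagonal face are simple.

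If $\Psi$ is a triangle, the claim follows from Lemma 2.3.

*Pentagons.* Suppose that $\Psi=x_1\dots x_5$. Its vertices are simple, so the corner at $x_i$ is filled in $V$ by the $2$-face $F_i=x_{i-1}\vee x_{i+1}$. A face of $V$ containing $F_i$ and $F_{i+1}$ contains $x_{i-1}$ and $x_{i+2}$. It therefore contains $F_{i+3}$, hence all of $\Psi$, and hence every $F_j$.

Since $\Psi$ is not a $2$-face of $V$, it follows that $F_i\ne F_{i+1}$ for all $i$. Since $x_1$ is simple, $F_1$ and $F_2$ lie in a $3$-face, which then contains all the $F_j$. The cycle $\Psi$ cuts the boundary of this $3$-face into two discs. The faces $F_i$ and $F_{i+1}$ meet along an edge of $\Psi$, so they lie in different discs. This is impossible because five is odd.

*Quadrilaterals.* Suppose that $\Psi=x_1x_2x_3x_4$ and that a $2$-face $F$ of $V$ fills the corner at $x_1$. By Lemma 2.3, the corner at $x_3$ is not filled, and we may assume that the corner at $x_2$ is not filled either. Thus $x_2$ and $x_3$ are non-simple.

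The face $F$ contains the non-adjacent vertices $x_2,x_4$ and is not a pentagon. So it is a quadrilateral $x_4x_1x_2y$. It is not a $2$-face of $V'$, because $x_2\vee'x_4=\Psi$. Its corner at $x_1$ is filled in $V'$ by $\Psi$. By Lemma 2.3, its corner at $y$ is not filled in $V'$, so $y$ is non-simple.

We now work with the Gale vectors of $V$. The supports of $x_2$ and $y$ have two elements each. Both contain a facet $\alpha$ that meets $F$ in the edge $x_4x_1$. Write $s(x_2)=\{\alpha,\beta\}$ and $s(y)=\{\alpha,\gamma\}$.

The vectors $a_\beta$ and $a_\gamma$ are negative multiples of $a_\alpha$. So exchanging $\beta$ and $\gamma$ induces a combinatorial automorphism $\pi$ of $V$. It preserves $F$ and exchanges $x_2$ with $y$. Hence it exchanges $x_1$ with $x_4$.

The corner of $\Psi$ at $x_2$ is not filled, so the edge $x_2x_3$ is not an apex of $V/x_2$. By (1), $s(x_2)\cup s(x_3)$ has rank $2$. Since $x_3$ is non-simple, $s(x_3)$ has rank at most $1$. It therefore lies on a line different from that of $a_\alpha$, and contains neither $\beta$ nor $\gamma$. So $\pi$ fixes $x_3$. This is a contradiction, because $x_3$ is adjacent to $x_4$ but not to $x_1$. ∎

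### 5.2 The faces of a hole

The next result shows that a hole uses up all the available facet excess, one unit in each dimension.

**Proposition 5.2.** *Let $\Phi$ be a hole of $P$. Then $e_P(Y)=c-\dim Y$ for every nonempty proper face $Y$ of $\Phi$.*

*Proof.* Call a face $Y$ of $\Phi$ with $0\le\dim Y\le c-1$ *blocked* if no $(c+1)$-face of $P$ contains all the faces of $\Phi$ that cover $Y$. A face of $P$ containing these covers contains every proper face of $\Phi$ through $Y$. Hence nonempty subfaces of a blocked face are blocked.

For a blocked face $Y$ we write $\Psi=\Phi/Y$ and $m=\dim\Psi$. Then $P/Y$ and $P'/Y$ share their $(m-1)$-skeleton, and no $m$-face of $P/Y$ contains all vertices of $\Psi$.

*Step 1: if $Y$ is blocked and $Y'$ covers $Y$ in $\Phi$, then $e_P(Y')<e_P(Y)$.*

Otherwise some vertex $a$ of $\Psi$ is an apex of $P/Y$. Let $B$ be a facet of $\Psi$ missing $a$. Then $B\cup\{a\}$ is an $m$-face of $P/Y$. Its proper faces are faces of $P'/Y$ with vertices in $\Psi$, so they are proper faces of $\Psi$. By Lemma 2.2, $B\cup\{a\}=\Psi$. This contradicts that $Y$ is blocked.

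*Step 2: if $Y$ is blocked, $m\ge2$, and some vertex $a$ of $\Psi$ is an apex of $P'/Y$, then every ridge of $\Phi$ containing $Y$ is blocked.*

Here $\Psi$ is a pyramid with apex $a$ over a base $B$. Two distinct facets of $\Psi$ together contain $a$, and they contain either $B$ or two distinct facets of $B$. Since $B$ is a face of $P/Y$, every face of $P/Y$ containing both facets contains all of $\Psi$. So no $m$-face of $P/Y$ contains both.

*Step 3: if a $(c-2)$-face $Z$ is blocked, then so is every ridge of $\Phi$ containing $Z$.*

Choose faces $Z_0\subset\dots\subset Z_{c-2}=Z$ with $\dim Z_i=i$. They are all blocked, so Step 1 gives $e_P(Z)\le2$. If some $Z_{i+1}$ is an apex of $P'/Z_i$, then Step 2 applies to $Z_i$ and we are done. Otherwise $e_{P'}(Z)\le2$ as well.

Now Lemma 5.1 applies to $P/Z$, $P'/Z$ and the polygon $\Phi/Z$. No corner of this polygon is filled in $P/Z$. This says precisely that the ridges containing $Z$ are blocked.

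*Step 4: conclusion.*

Suppose that no $(c-2)$-face is blocked. Then for each ridge of $\Phi$, the two facets containing it lie in a unique $(c+1)$-face of $P$. This face is the same for two ridges sharing a $(c-2)$-face. By connectivity, one $(c+1)$-face of $P$ contains all facets of $\Phi$. By Lemma 2.2 it equals $\Phi$, which is a contradiction.

So some $(c-2)$-face is blocked. By Step 3 and connectivity, all ridges are blocked, and hence so are all their nonempty faces. For any flag $Y_0\subset\dots\subset Y_c$ of proper faces of $\Phi$ with $\dim Y_i=i$, Step 1 gives
$$c\ge e_P(Y_0)>e_P(Y_1)>\dots>e_P(Y_c)\ge0.$$
Therefore $e_P(Y_i)=c-i$. ∎

Fix a vertex $v$ of a hole $\Phi$ of $P$. For a face $Y$ of $P$ containing $v$, let $s(Y)$ denote its support in $P/v$. By (1),
$$\dim Y=|s(Y)|-\operatorname{rk}s(Y),\qquad e_P(Y)=c-\operatorname{rk}s(Y).\tag{5}$$
We call a positive circuit with two elements a *pair*.

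**Corollary 5.3.** *Every proper face $Y$ of $\Phi$ containing $v$ has exactly $\dim Y$ edges at $v$. Their supports are pairs lying on independent lines. If $c\ge3$, then $v$ is a simple vertex of $\Phi$.*

*Proof.* Proposition 5.2 and (5) give $\operatorname{rk}s(Y)=\dim Y$ and $|s(Y)|=2\dim Y$. In particular, the supports of the edges are pairs. Choose $\dim Y$ edges of $Y$ at $v$ whose lines are independent. Their supports exhaust $s(Y)$, and their union contains no other positive circuit. This proves the first two claims.

Let $G$ be a face of $\Phi$ through $v$ with $\dim G\le c-2$, and let $\rho$ be an edge of $\Phi$ at $v$ not in $G$. Since $s(\rho)$ is a pair, (5) gives $\dim(G\vee\rho)\le\dim G+2\le c$. By Lemma 2.1, $G\vee\rho$ is a proper face of $\Phi$, so it is simple at $v$. Its edges at $v$ are therefore those of $G$ together with $\rho$.

By induction, any $c-1$ vertices of the $c$-polytope $\Phi/v$ form a proper face. For $c\ge3$ we have $c-1>c/2$, so $\Phi/v$ is a simplex. ∎

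### 5.3 The vertex figures at a hole

**Proposition 5.4.** *Let $v$ be a simple vertex of a hole $\Phi$ of $P$. Then $e_P(v)=e_{P'}(v)=c$. Moreover, some edge at $v$ is an apex of $P'/v$ but not of $P/v$, and some edge at $v$ is an apex of $P/v$ but not of $P'/v$.*

*Proof.* All faces in this proof contain $v$. We write $s$ and $s'$ for supports in $P/v$ and $P'/v$.

Let $\rho_0,\dots,\rho_c$ be the edges of $\Phi$ at $v$. By Corollary 5.3, $s(\rho_i)=\{p_i,q_i\}$ is a pair on a line $\ell_i\subset\mathbb R^c$, and any $c$ of these lines are independent. We can therefore choose the names so that $\{p_0,\dots,p_c\}$ is a positive circuit. Then $\{q_0,\dots,q_c\}$ is one too. Let $\sigma$ and $\tau$ be the edges with these two supports. By (5),
$$e_P(\sigma)=e_P(\tau)=0,\qquad\dim(\sigma\vee\tau)=c+2.$$

*Step 1: the edges $\sigma$ and $\tau$ in $P'$.*

Each of these edges lies in exactly $d-1$ two-dimensional faces, so $e_{P'}(\sigma)=e_{P'}(\tau)=0$. By Proposition 5.2, an edge of a hole of either polytope has excess $c-1>0$ in that polytope. So no hole contains $\sigma$ or $\tau$, and $P$ and $P'$ have the same faces of dimension at most $c+1$ through these edges. The proof of Lemma 2.1 now gives the following, for every edge $\eta$ at $v$.

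> $(*)$ If one of $\sigma\vee\eta$ and $\sigma\vee'\eta$ has dimension at most $c+1$, then they are equal. The same holds with $\tau$ in place of $\sigma$.

The supports of $\sigma$ have full rank in both vertex figures. Hence
$$\dim(\sigma\vee\eta)=1+|s(\eta)\setminus s(\sigma)|,\qquad\dim(\sigma\vee'\eta)=1+|s'(\eta)\setminus s'(\sigma)|.$$
A circuit has at most $c+1$ elements, so both dimensions are at most $c+2$. By $(*)$ they are equal. The same holds for $\tau$, so
$$|s(\eta)\setminus s(\sigma)|=|s'(\eta)\setminus s'(\sigma)|,\qquad|s(\eta)\setminus s(\tau)|=|s'(\eta)\setminus s'(\tau)|.\tag{6}$$

Taking $\eta=\tau$ and $\eta=\sigma$ shows that $s'(\sigma)$ and $s'(\tau)$ are disjoint circuits with $c+1$ elements each. In particular $e_{P'}(v)=c$. The face $B=\sigma\vee'\tau$ of $P'$ has dimension $c+2$.

*Step 2: an apex of $P'/v$.*

By (6), $s'(\rho_i)$ has exactly one element outside $s'(\sigma)$ and exactly one outside $s'(\tau)$. So it is either a singleton, or a pair with one element in each of these two circuits. Two such pairs are disjoint, because a circuit with $c+1\ge3$ elements contains no two parallel vectors.

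If all $c+1$ supports $s'(\rho_i)$ were pairs, they would cover $s'(B)$. Then $\Phi$ would contain $B$, which has larger dimension. So we may assume that $s'(\rho_0)$ is a singleton. The edge $\rho_0$ is an apex of $P'/v$, and it is not an apex of $P/v$.

*Step 3: the Gale vectors of $P/v$.*

We claim that every nonzero Gale vector $a_g$, with $g$ different from all $p_i$ and $q_i$, lies on one of $\ell_1,\dots,\ell_c$.

Expand $a_g$ in the basis $a_{p_1},\dots,a_{p_c}$, and let $J$ be the set of indices with nonzero coefficient. Then $g$ forms a positive circuit together with one of $p_i,q_i$ for each $i\in J$. Add to this circuit the pairs $\{p_i,q_i\}$ for $i\in\{1,\dots,c\}\setminus J$. The result is the support of a face $G$, and it has rank $c$. By (5),
$$\dim G=c+1-|J|,\qquad\dim(G\vee\rho_0)=c+3-|J|.$$
The face $G$ also belongs to $P'$. Since $\rho_0$ is an apex of $P'/v$, we have $\dim(G\vee'\rho_0)=c+2-|J|$. If $|J|\ge2$, this contradicts Lemma 2.1. So $|J|=1$, as claimed.

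It follows that the positive circuits of $P/v$ are of three kinds: zero vectors, pairs on one line $\ell_i$, and *transversals*. A transversal has one element on each of $\ell_0,\dots,\ell_c$. Either all of these lie on the sides of the $p_i$, or all lie on the sides of the $q_i$. In particular, a transversal is disjoint from $s(\sigma)$ or from $s(\tau)$.

*Step 4: an apex of $P/v$.*

Let $\eta\ne\sigma,\tau$ be an edge of $B$ at $v$. The circuit $s'(\eta)$ lies in $s'(\sigma)\cup s'(\tau)$ and is contained in neither part, so it meets both. This has two consequences. First, $\eta$ is not an apex of $P'/v$, so $\eta\ne\rho_0$. Second, all numbers in (6) are at most $c$, so $s(\eta)$ is not a transversal.

Suppose that $s(\eta)=\{p,q\}$ is a pair on $\ell_i$, with $p$ on the side of $p_i$ and $q$ on the side of $q_i$. If $q\ne q_i$, then $\eta\vee\tau$ has dimension $3\le c+1$. By $(*)$ it is contained in $B$. It contains the edge whose support is the transversal $(s(\tau)\setminus\{q_i\})\cup\{q\}$. This edge differs from $\sigma$ and $\tau$, which contradicts the previous paragraph. So $q=q_i$, and symmetrically $p=p_i$.

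Thus every edge of $B$ at $v$, other than $\sigma$ and $\tau$, is one of $\rho_1,\dots,\rho_c$ or an apex of $P/v$. In the $(c+1)$-polytope $B/v$, the vertex $\sigma$ has at least $c+1$ neighbors, and $\tau$ is not one of them. So at least one of these neighbors is an apex of $P/v$. As noted above, it is not an apex of $P'/v$. ∎

## 6 Reconstruction theorem for cube sections

### 6.1 Holes and free matchings

**Lemma 6.1.** *Let $c\ge2$, and let $P,P'$ be cube sections of codimension $c$ that share their $c$-skeleton. If either has a hole, then some matching is free in $P$ but not in $P'$, and some matching is free in $P'$ but not in $P$.*

*Proof.* By symmetry, let $\Phi$ be a hole of $P$. We first show that $\Phi$ has a simple vertex. For $c\ge3$ this is Corollary 5.3.

Let $c=2$, let $Y$ be a facet of the $3$-polytope $\Phi$, and let $v\in Y$. Since $e_P(v)=2$, the Gale vectors of $P/v$ are the columns of $A$ up to sign. By Corollary 5.3, only four coordinates vary on $Y$, and their columns form two pairs on independent lines. So the equations $Ax=b$ split on $Y$ into one equation for each pair, and $Y$ is a product of two segments. Thus $\Phi$ has no triangular facet, and it has a vertex of degree three.

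The lemma now follows from Proposition 5.4 and (3). ∎

### 6.2 Reconstructing cube sections from their skeleta

*Proof of Theorem 1.1.* Let $P,P'$ be cube sections of codimension $c$ with isomorphic $c$-skeleta. By Lemma 2.6 and Proposition 4.1, they have the same dimension. We may assume that it exceeds $c$. Among all identifications of the two skeleta, choose one that maximizes the number of matchings free in both polytopes.

Suppose that one of the polytopes has a hole. By Lemma 6.1, there are a matching $M$ that is free only in $P$ and a matching $M'$ that is free only in $P'$.

Each free matching is the edge class of a prime factor $K_2$ of the common graph. By Theorem 2.4, the graph has the form $H\,\square\,K_2\,\square\,K_2$, where the last two factors correspond to $M$ and $M'$. Define
$$\psi(h,i,j)=(h,j,i).$$
This graph automorphism exchanges $M$ and $M'$ and preserves the edge class of every other prime factor.

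We claim that $\psi$ is an automorphism of the common $c$-skeleton. The polytope $P$ is a prism in the direction $M$, and $P'$ is a prism in the direction $M'$. So every nonempty face $X$ of the common skeleton has the form $X_0\times S\times T$, with nonempty $S,T\subseteq\{0,1\}$. Passing to the base of each prism in turn shows that $X_0\times\{0\}\times\{0\}$ is a common face of dimension
$$\dim X-(|S|-1)-(|T|-1).$$
The prism structure of $P$ shows that $X_0\times T\times\{0\}$ is a face of $P$. Its dimension is at most $\dim X\le c$, so it is also a face of $P'$. The prism structure of $P'$ then shows that $\psi(X)=X_0\times T\times S$ is a face of dimension $\dim X$. This proves the claim.

Relabel the vertices of $P$ by $\psi$. The two polytopes still share their $c$-skeleton. Every matching that was free in both remains so, and now $M'$ is free in both as well. This contradicts our choice.

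So there are no holes, and $P$ and $P'$ share their $(c+1)$-skeleton. By Lemma 2.6, $P$ has no exceptional vertices for $k=c+1$. Theorem 1.2 shows that $P$ and $P'$ have the same faces. ∎

Section 5 also gives a result for general simple polytopes. In codimension at least three, the $c$-skeleton can fail only if the section contains an edge of the ambient polytope.

**Corollary 6.2.** *Let $c\ge3$, and let $P$ be a section of codimension $c$ of a simple polytope $R$. If $P$ contains no edge of $R$, then $P$ is labeled class reconstructible from its $c$-skeleton within $\mathcal P_c$.*

*Proof.* Let $P'\in\mathcal P_c$ share the $c$-skeleton of $P$, and suppose that either polytope has a hole. By Corollary 5.3 and Proposition 5.4, there are a vertex $v$ with $e_P(v)=c$ and an edge at $v$ that is an apex of $P/v$. By Lemma 2.6, $v$ is a vertex of $R$, and this edge lies in all but one of the facets of $R$ at $v$. So it is an edge of $R$, which is a contradiction. Hence there are no holes, and Theorem 1.2 applies. ∎

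## 7 Sharpness and future work

### 7.1 Polytopes whose skeleta are products

All our examples come from one construction. Let
$$D=\{(t,y_0):|t|+|y_0|\le1\},$$
and let $\mathcal D$ be the subdivision of this square into two triangles by the diagonal $t=0$. Let $T=\{u:\langle n_i,u\rangle\le1\text{ for all }i\}$ be a polytope of positive dimension, given by its facet inequalities. Define
$$Q(T)=\{(t,y_0,y)\ :\ |t|+|y_0|\le1,\quad|t|+\langle n_i,y\rangle\le2\ \text{ for all }i\}.$$
The substitution $y=(2-|t|)u$ is a homeomorphism between $D\times T$ and $Q(T)$. We write $I=[-1,1]$. The polytope $Q(I)\times I$ is combinatorially the example used in [4] to show that labeled reconstruction fails for hyperplane sections of cubes.

**Lemma 7.1.** *Let $U$ be a polytope. Under this homeomorphism, the nonempty faces of $Q(T)\times U$ are the sets $G\times E\times W$ such that*

- *$E$ and $W$ are nonempty faces of $T$ and $U$, and*
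- *$G$ is a nonempty face of $D$ if $E=T$, and a nonempty cell of $\mathcal D$ otherwise.*

*In particular, for $k\le\dim T$, the $k$-skeleton of $Q(T)\times U$ is that of the complex $\mathcal D\times T\times U$. If $T$ has $f$ facets and $U$ has $f'$ nonempty facets, then $Q(T)\times U$ has $4+2f+f'$ facets.*

*Proof.* It suffices to describe the faces of $Q(T)$. The four inequalities $\pm t\pm y_0\le1$ are tight on the products of $T$ with the edges of $D$. For $\delta=\pm1$, the inequality $\delta t+\langle n_i,y\rangle\le2$ is tight exactly when $\delta t\ge0$ and $\langle n_i,u\rangle=1$. This set is the product of a triangle of $\mathcal D$ with a facet of $T$. Intersecting these sets gives the stated list.

The list differs from the list of cells of $\mathcal D\times T\times U$ only in the sets $G\times T\times W$ where $G$ is the diagonal, a triangle, or $D$. All of these have dimension greater than $\dim T$. ∎

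**Lemma 7.2.** *The polytope $Q(I^k)$ is a section of codimension $k$ of a cube. For a suitable realization of $\Delta_k$, the polytope $Q(\Delta_k)$ is a section of codimension $k$ of $I^2\times\Delta_k\times\Delta_k$.*

*Proof.* Both polytopes have dimension $k+2$. The first is defined by the $2k+2$ conditions $|y_0\pm t|\le1$ and $|y_i\pm t|\le2$. So the corresponding linear forms embed it as a section of a $(2k+2)$-cube.

For the second, take $\Delta_k=\{u:u_i\ge-1,\ \sum u_i\le k\}$. For each $\delta=\pm1$, consider the $k+1$ slack functions
$$2+\delta t+y_i\quad(1\le i\le k),\qquad k(2-\delta t)-\sum_iy_i.$$
Their sum is the constant $4k$, so after scaling they are barycentric coordinates on a $k$-simplex. Together with $y_0\pm t$, they account for all inequalities of $Q(\Delta_k)$ and give the required embedding. ∎

### 7.2 The counterexamples

**Example 7.3** (Cubes). Let $k\ge1$ and $z\ge0$. The polytopes
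$$Q(I^{k+1})\times I^z\qquad\text{and}\qquad Q(I^k)\times I^{z+1}$$
have dimension $k+3+z$ and are cube sections of codimension $k+1$. By Lemma 7.1, both have the $k$-skeleton of $\mathcal D\times I^{k+1+z}$. They have $4k+2z+8$ and $4k+2z+6$ facets, so they are not combinatorially equivalent. For $k=1$ and $z=0$ we obtain two $4$-dimensional sections of the $6$-cube with the same graph, one with $12$ facets and one with $10$.

This example also shows that Theorem 1.1 does not hold within the family of all polytopes of the same dimension. Nor can it be made labeled. Exchanging a coordinate of $I^c$ with the last coordinate is an automorphism of the $c$-skeleton of $Q(I^c)\times I$, but not of its face lattice.

**Example 7.4** (Products of simplices). Let $k\ge2$. The polytopes
$$Q(\Delta_k)\times I^k\qquad\text{and}\qquad Q(I^k)\times\Delta_k$$
are sections of codimension $k$ of products of simplices. Both have the $k$-skeleton of $\mathcal D\times\Delta_k\times I^k$. They have $4k+6$ and $5k+5$ facets, so they are not combinatorially equivalent.

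For simple polytopes we need examples in every dimension $d\ge k+3$. We break a symmetry of the skeleton by a truncation, as is done for graphs in [4], following [11].

**Proposition 7.5.** *Let $k\ge1$ and $d\ge k+3$. There are two $d$-dimensional sections of codimension $k$ of simple polytopes that have isomorphic $k$-skeleta and are not combinatorially equivalent.*

*Proof.* Put $z=d-k-2\ge1$ and $Q=Q(I^k)\times I^z$, with coordinates $u_i$ on $I^k$ and $w_j$ on $I^z$. The vertices with $t=1$ lie in exactly $d$ facets, so they are simple.

Let $\varphi$ be the automorphism of $\mathcal D\times I^k\times I^z$ that exchanges $u_1$ and $w_1$. Let $E_1$ be an edge in $\{t=1\}$ in the direction $u_1$, and let $E_2=\varphi(E_1)$. Let $Q_i=Q\cap H_i^+$, where the halfspace $H_i^+$ is disjoint from $E_i$ and contains all other vertices in its interior. Write $H_i$ for its boundary.

By Lemma 7.2, $Q$ is a section of codimension $k$ of a cube. After a small shift, $H_i^+$ extends to a halfspace whose boundary avoids the vertices of that cube. The intersection of the cube with this halfspace is simple, and $Q_i$ is a section of it of codimension $k$.

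*The skeleta are isomorphic.* The nonempty faces of $Q_i$ are of two types: the sets $F\cap H_i^+$ for faces $F\not\subseteq E_i$ of $Q$, and the sets $F\cap H_i$ for those among them that meet $E_i$. Their inclusions are determined by those in $Q$. So the $k$-skeleton of $Q_i$ depends only on the $k$-skeleton of $Q$, the edge $E_i$, and the $(k+1)$-faces meeting $E_i$.

By Lemma 7.1, the $(k+1)$-faces meeting $\{t=1\}$ are exactly the $(k+1)$-cells of $\mathcal D\times I^k\times I^z$ that meet it. So $\varphi$ preserves all these data and induces an isomorphism between the $k$-skeleta of $Q_1$ and $Q_2$.

*The face lattices are not.* By Lemma 7.1, the non-simple facets of $Q$ are the $2z$ facets $\{w_j=\pm1\}$. Every other facet is combinatorially a cube or the product of a triangle with a cube. The truncation removes and creates only simple vertices. So these $2z$ facets give exactly the non-simple facets of $Q_i$.

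In $Q$ they all have the same number $\nu$ of vertices. One that contains $E_i$ gains $2d-6>0$ vertices. One that meets $E_i$ in a single vertex gains $d-2>0$ vertices. Exactly $z$ of them are disjoint from $E_1$, and exactly $z-1$ are disjoint from $E_2$. So $Q_1$ and $Q_2$ have different numbers of non-simple facets with $\nu$ vertices. ∎

*Proof of Theorem 1.3.* In parts (1) and (2), the case $k\ge d-2$ follows from [6, Thm. 12.3.1].

In part (1), the case $k\ge c$ follows from Theorem 1.1 if $c\ge2$, and from the main theorem of [4] if $c=1$. If $k<c$ and $k<d-2$, use Example 7.3 with $z=d-k-3$.

In part (2), the case $k\ge c+1$ follows from Lemma 2.6 and Theorem 1.2. If $k\le c$ and $k<d-2$, use Proposition 7.5.

In part (3), let $k\ge c+1$. Since $\mathcal P_c\subseteq\mathcal P_{c+1}$, Proposition 4.1 determines the dimension, and then Theorem 1.2 applies. For $k\le c$, use the pair from Example 7.4 with isomorphic $c$-skeleta. ∎

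### 7.3 Open questions

Our proof of Theorem 1.2 needs the $2$-faces as input, so it says nothing new when only the graph is given. In particular, the following problem from [5] is not settled here.

**Question 7.6.** Is every $d$-polytope with at most $d-2$ non-simple vertices determined by its graph among all $d$-polytopes?

The hypothesis $c\ge3$ in Corollary 6.2 guarantees that a hole has a simple vertex. For $c=2$ we obtained such a vertex from the structure of the cube, and Section 5 does not apply to $c=1$.

**Question 7.7.** Does Corollary 6.2 remain true for $c=1$ and $c=2$?
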